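\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathsf{CC}}
\newcommand{\APC}{\mathsf{APC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\NL}{\mathsf{NL}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\polyL}{\mathsf{polyL}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXP}{\mathsf{EXPTIME}}
\newcommand{\SCV}{\textsc{Scv}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\w}[1]{\langle #1\rangle}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\title{The Complexity of the Circuit Value Problem without Fanout}
\author{Claude}
\date{Autonomous unpublished manuscript}

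\begin{document}
\maketitle

\begin{abstract}
In 1989 Mayr and Subramanian began the study of circuits in which no computed value can be copied: each wire is read once, and flipping an input of a gate flips at most one of its outputs. Comparator circuits are the best known example. They conjectured that the resulting complexity classes are smaller than $\P$ and incomparable with $\NC$, and Cook, Filmus and L\^e supported the conjecture with oracle separations.

We show that, up to quasi-polynomial size, copying is unnecessary. There is one gate of this kind, with three inputs and four outputs, such that every Boolean circuit of size $s$ is equivalent to a fanout-free circuit of size $2^{O(\log^2 s)}$ over that gate. The simulating circuit can be constructed in space $O(\log^2 s)$. Hence the circuit value problem for this gate is $\P$-complete under polylogarithmic-space reductions, and it is not in $\NC$ unless $\EXP=\PSPACE$. Its succinct version is $\EXP$-complete. The simulation does not relativize.

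We also prove that comparator gates cannot carry out the basic step of the simulation with comparable loss, under any encoding of quasi-polynomial length. The parallel complexity of comparator circuits themselves remains open.
\end{abstract}

\section{Introduction}\label{s:intro}

An ordinary Boolean circuit may use the value of a gate as often as it likes. In a \emph{fanout-free} circuit, gates may have several outputs, but each output is read at most once. Moreover every gate must be \emph{1-Lipschitz}, or \emph{adjacency-preserving}: flipping one of its inputs flips at most one of its outputs. The circuit may be supplied with any number of copies of its input bits and their negations. A value computed inside it, however, can never be duplicated, and the effect of flipping one wire travels along a single path.

The standard example of such a gate is the comparator $(x,y)\mapsto(x\vee y,\,x\wedge y)$. It defines the class $\CC$, whose complete problems include stable marriage and lexicographically first maximal matching~\cite{MS92,CFL14}. Allowing other 1-Lipschitz gates gives Subramanian's class $\APC$~\cite{Sub90}. This paper is about a gate with just one more input than the comparator, which we call the \emph{star gate}:
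\begin{equation}\label{e:star}
 S(x,y,z)=\bigl(x\vee y\vee z,\ \ \neg x\wedge y\wedge z,\ \ x\wedge\neg y\wedge z,\ \ x\wedge y\wedge\neg z\bigr).
\end{equation}

Mayr and Subramanian~\cite{MS92} conjectured that the classes obtained by limiting fanout differ from $\P$ and are incomparable with $\NC$. Two questions lie behind this conjecture. Is computation without fanout much weaker than general computation? And is it nevertheless inherently sequential? For the star gate we answer the first question negatively, at the quasi-polynomial scale, and the second positively, under a standard assumption.

\subsection{Our results}

There are two main results: a simulation of arbitrary circuits by star gates, and a lower bound explaining why the same method fails for comparators.

\subsubsection{Simulating general circuits}

Every Boolean circuit of size $s$ can be converted, in space $O(\log^2 s)$, into an equivalent fanout-free circuit of star gates of size $2^{O(\log^2 s)}$ (Theorem~\ref{t:main}). Write $\SCV$ for the problem of evaluating such a \emph{star circuit}. The simulation has the following consequences.
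\begin{itemize}
\item Star circuits of quasi-polynomial size compute exactly the same functions as unrestricted circuits of quasi-polynomial size.
\item $\SCV$ is $\P$-complete under polylogarithmic-space reductions. It can be solved in polylogarithmic space if and only if every problem in $\P$ can.
\item $\APC\not\subseteq\NC$ unless $\EXP=\PSPACE$.
\item The succinct version of $\SCV$ is $\EXP$-complete.
\end{itemize}
As far as we know, the third item is the first proof from a standard unrelativized assumption that some fanout-free circuit value problem lies outside $\NC$. The fourth answers, for star gates, a question which Cook, Filmus and L\^e~\cite{CFL14} ask for comparators. There the succinct problem is only known to lie between $\PSPACE$ and $\EXP$.

The obstacle to any such simulation is that two computations of a fanout-free circuit never move apart in Hamming distance, while in a general circuit one changed bit can change everything. We therefore keep the state in a code whose words are already almost as far apart as possible. We hold many copies of the codeword, and give up only an $O(1/s)$ fraction of them at each step. The main task is to perform such a step with gates of constant size. We reduce it to an inequality between formal sums of wires in which negative terms are allowed. The negative terms are paid for by \emph{catalysts}, wires which are computed once at great cost and then reused.

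\subsubsection{Comparator circuits}

Consider any encoding of $n$-bit states by $\ell$-bit strings, with $\ell$ much smaller than $2^n$. We show that a comparator circuit which updates many copies of the encoded state must, for some one-bit update, lose an $\Omega(1/\log^4\ell)$ fraction of the copies (Theorem~\ref{t:comp}). For $\ell=2^{O(\log^2 n)}$ this is $\Omega(1/\log^8 n)$, whereas star circuits achieve $O((\log n)/n)$.

Thus our results do not decide whether $\CC\subseteq\NC$. They do show that a parallel algorithm for $\CC$ cannot rest on the 1-Lipschitz property alone, unless $\EXP=\PSPACE$. They also show that a hardness proof for $\CC$ cannot follow our scheme with a better code.

\subsection{Background}

Ladner~\cite{Lad75} proved that the circuit value problem is $\P$-complete. Subramanian~\cite{Sub90} asked how much of this hardness is due to fanout. He showed that if a set of gates can simulate copying, then its circuit value problem is in $\NC$ or is $\P$-complete. For gates that cannot copy he obtained only a partial classification, and this is where $\CC$ arose. Mayr and Subramanian~\cite{MS92} proved that $\NL\subseteq\CC$, and gave a parallel algorithm for comparator circuits running in time about the square root of the number of gates.

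Cook, Filmus and L\^e~\cite{CFL14} showed that relativized $\CC$ and relativized $\NC$ are incomparable. As they point out, their lower bound for comparator circuits applies to all 1-Lipschitz gates. Applied to $n$ iterations of an oracle, it gives a problem that has oracle circuits of polynomial size with fanout, but needs $2^{\Omega(n)}$ gates without it. Our simulation shows that no such gap exists in the absence of oracles.

We borrow several ideas. Encoding a computation by its multilinear extension, and moving through it one coordinate at a time, comes from interactive proofs~\cite{LFKN92,GKR15}. The closest result in spirit is due to Kalai, Raz and Regev~\cite{KRR16}. They use the no-signaling proofs of Kalai, Raz and Rothblum~\cite{KRR14} to prove that approximating certain linear programs is $\P$-complete under polylogarithmic-space reductions. There too an algebraic encoding keeps a loss from compounding over many steps. Catalytic circuits, and their connection with linear inequalities between wires, are due to Robere and Zuiddam~\cite{RZ21}; Lemma~\ref{l:catalyst} below is an instance of their idea. Our lower bound uses submodular complexity measures~\cite{Raz92,RZ21}. Finally, the map~\eqref{e:star} is known in another field. It is the hypercube contraction behind the monogamy of holographic mutual information~\cite{HHM13,BNO15}, and Lemma~\ref{l:split} is that monogamy inequality read as a statement about wires.

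\subsubsection*{Paper organization}

Section~\ref{s:prelim} defines star circuits and the reductions we use. Section~\ref{s:calculus} develops inequalities between formal sums of wires and shows how to turn them into circuits. Section~\ref{s:sim} proves the simulation and its consequences. Section~\ref{s:comp} proves the lower bound for comparators. Section~\ref{s:concl} lists open problems.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

Logarithms are to base 2. The \emph{cells} of a function $f$ are the sets $f^{-1}(\alpha)$. We say that $f$ \emph{determines} $g$ if $g$ is constant on each cell of $f$.

An \emph{elementary step} on $\{0,1\}^n$ is specified by three positions, not necessarily distinct, and a Boolean function of three bits. It applies the function to the bits in these positions and writes the result in the first of them.

\subsection{Reductions}

A \emph{polylogarithmic-space reduction} is a many-one reduction computed by a Turing machine with a write-only output tape and $O(\log^k n)$ work space, for some $k$. Its output may have quasi-polynomial length. The class $\polyL=\bigcup_k\mathsf{DSPACE}(\log^k n)$ is closed under these reductions and contains uniform $\NC$. By padding, $\P\subseteq\polyL$ implies $\EXP=\PSPACE$.

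We use without comment the usual composition of space-bounded machines: a constant number of machines working in space $O(\sigma)$ on strings of length $2^{O(\sigma)}$ can be composed in space $O(\sigma)$.

\subsection{Star circuits}

The gate~\eqref{e:star} maps every input of odd weight to $1000$. On the inputs of even weight,
\[
 000\mapsto0000,\qquad 011\mapsto1100,\qquad 101\mapsto1010,\qquad 110\mapsto1001 .
\]
Each of these four outputs is at distance one from $1000$. So flipping one input flips exactly one output.

\begin{definition}
A \emph{star circuit} is an acyclic network of sources and star gates. Each source is annotated with a constant, a variable or a negated variable. A \emph{wire} is a source or a gate output. Every gate input reads one wire, and every wire is read at most once. The outputs of the circuit are distinct unread wires. The \emph{size} is the number of sources and gates.

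The \emph{star circuit value problem} ($\SCV$) asks for the value of a designated output of a star circuit whose sources are constants.
\end{definition}

Since
\[
 S(x,y,0)=(x\vee y,\,0,\,0,\,x\wedge y)\qquad\text{and}\qquad S(x,1,1)=(1,\,\neg x,\,0,\,0),
\]
star circuits can use comparators and negation gates. In particular, an AND/OR formula with $L$ leaves is computed by a star circuit of size $O(L)$ which uses one source for each leaf.

\section{Inequalities between wires}\label{s:calculus}

Fix a finite set $\Omega$ of possible states. We identify a wire with the set $u\subseteq\Omega$ of states in which it carries~1. We work with formal integer combinations of symbols $\w u$, with the convention $\w\emptyset=0$. A \emph{bundle} is a combination with nonnegative coefficients, that is, a multiset of wires. A circuit \emph{turns} the bundle $X$ into the bundle $X'$ if, for each $\omega\in\Omega$, when given the values at $\omega$ of the wires of $X$ (and any constants), it outputs the values at $\omega$ of the wires of $X'$.

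\subsection{Moves and catalysts}

\begin{definition}
A \emph{move} is a pair of bundles $(\In,\Out)$ of one of the following forms, where $a,b,c\subseteq\Omega$ are pairwise disjoint.
\[
\begin{array}{lll}
\text{Discard:}&\In=\w a,&\Out=0.\\[2pt]
\text{Merge:}&\In=\w a+\w b,&\Out=\w{a\cup b}.\\[2pt]
\text{Star:}&\In=\w{b\cup c}+\w{a\cup c}+\w{a\cup b},&\Out=\w{a\cup b\cup c}+\w a+\w b+\w c.
\end{array}
\]
For integer combinations $X$ and $X'$ we write $X\succeq X'$ if $X-X'=\sum_{i=1}^R(\In_i-\Out_i)$ for some list of moves. The list is a \emph{derivation} of $X\succeq X'$.
\end{definition}

Each move is carried out by at most one star gate. For the star move, substitute the three input wires into~\eqref{e:star}. An empty input wire is supplied by the constant~0, and an empty output wire is left unread.

These inequalities can be chained and added, and terms can be moved from one side to the other. In particular a derivation may consume wires that do not occur in $X$. The next lemma shows that one supply of such wires is enough, however often the derivation is used.

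\begin{lemma}\label{l:catalyst}
Let $X,X'$ be bundles, and suppose that $X\succeq X'$ has a derivation with $R$ moves. Put $K=\sum_i\In_i$. For every integer $t\ge0$ there is a star circuit with at most $tR$ gates which turns $tX+K$ into $tX'+K$.
\end{lemma}

\begin{proof}
Given $X+K$, apply all $R$ moves in parallel to the wires of $K$. We now hold the bundle $X+\sum_i\Out_i$. By the definition of a derivation, this is the same multiset of wires as $X'+K$. So we can relabel the wires, set $X'$ aside, and use $K$ again with the next copy of $X$.
\end{proof}

\subsection{The cost of separating two sets}

For disjoint $u,v\subseteq\Omega$ put
\[
 \sep(u,v)=\w u+\w v-\w{u\cup v}.
\]
Informally, this is the right to exchange the wire $u\cup v$ for the two wires $u$ and $v$. It is symmetric in $u$ and $v$, and $\sep(\emptyset,v)=0$. A merge move shows that $\sep(u,v)\succeq0$.

\begin{lemma}\label{l:split}
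If $u,v$ are disjoint and $v_1,\dots,v_r$ are pairwise disjoint subsets of $v$, then
\[
 \sep(u,v)\succeq\sum_{i=1}^r\sep(u,v_i).
\]
\end{lemma}

\begin{proof}
For pairwise disjoint $a,b,c$, the combination
\[
 \sep(a,b\cup c)-\sep(a,b)-\sep(a,c)
 =\w{b\cup c}+\w{a\cup c}+\w{a\cup b}-\w{a\cup b\cup c}-\w a-\w b-\w c
\]
is $\In-\Out$ for a star move. Use $r$ such moves with $a=u$ to split off $v_1,\dots,v_r$ in turn. One merge move removes the remaining term.
\end{proof}

This is the point at which the star gate does more than a comparator. A comparator applied to $a\cup b$ and $b\cup c$ yields only $\sep(a,b\cup c)\succeq\sep(a,b)$. It keeps one of the two parts, and the star gate keeps both.

\subsection{Unary encodings}

For a function $f$ from $\Omega$ to a finite set, let $[f]=\sum_\alpha\w{f^{-1}(\alpha)}$. This bundle has one wire for each value of $f$, and exactly one of its wires carries~1. We write $[f,g]$ for the bundle of the pair $(f,g)$, and define
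\[
 I(g\mid f)=[f,g]-[f].
\]
The notation suggests conditional entropy, and the first two parts of the next lemma agree with that analogy. The third part is much stronger than its analogue for entropy: one copy of $[g]$ pays for $|\F|$ conditional terms at once.

\begin{lemma}\label{l:rules}\hfill
\begin{itemize}
\item[(i)] If $f$ determines $g$, then $[f]\succeq[g]$.
\item[(ii)] If $f'$ determines $f$, then $I(g\mid f)\succeq I(g\mid f')$.
\item[(iii)] Let $\F$ be a finite field, let $g=(g_0,g_1)\colon\Omega\to\F^2$, and put $h_\sigma=(1-\sigma)g_0+\sigma g_1$. Then
\[
 [g]\succeq\sum_{\sigma\in\F}I(g\mid h_\sigma).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), and for each value $\beta$ of $g$, merge the sets $\{f=\alpha,\ g=\beta\}$ one at a time.

For the other parts, order the range of $g$ linearly, and let $u_\gamma=\{g=\gamma\}$ and $v_\gamma=\{g<\gamma\}$. For every $B\subseteq\Omega$ we have the telescoping sum
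\begin{equation}\label{e:tele}
 \sum_\gamma\sep(B\cap u_\gamma,\,B\cap v_\gamma)=\sum_\gamma\w{B\cap u_\gamma}-\w B.
\end{equation}
Adding over the cells $B$ of $f$ gives
\begin{equation}\label{e:I}
 I(g\mid f)=\sum_{B}\sum_\gamma\sep(B\cap u_\gamma,\,B\cap v_\gamma).
\end{equation}

For (ii), each cell $B$ of $f$ is partitioned into cells $B'$ of $f'$. Applying Lemma~\ref{l:split} first to one argument and then to the other,
\[
 \sep(B\cap u_\gamma,B\cap v_\gamma)\succeq\sum_{B'\subseteq B}\sep(B'\cap u_\gamma,B\cap v_\gamma)
 \succeq\sum_{B'\subseteq B}\sep(B'\cap u_\gamma,B'\cap v_\gamma).
\]
Sum over $B$ and $\gamma$, and use~\eqref{e:I}.

For (iii), let $B_{\sigma,\gamma}=\{h_\sigma=(1-\sigma)\gamma_0+\sigma\gamma_1\}$. This cell of $h_\sigma$ contains $u_\gamma$, and the other cells are disjoint from $u_\gamma$. So~\eqref{e:I} becomes
\[
 I(g\mid h_\sigma)=\sum_\gamma\sep(u_\gamma,\,B_{\sigma,\gamma}\cap v_\gamma).
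\]
Fix $\gamma$. Two distinct affine functions of $\sigma$ agree in at most one point, and $g\ne\gamma$ on $v_\gamma$. Hence the sets $B_{\sigma,\gamma}\cap v_\gamma$, for $\sigma\in\F$, are pairwise disjoint. Lemma~\ref{l:split} and equation~\eqref{e:tele} with $B=\Omega$ now give
\[
 \sum_\sigma I(g\mid h_\sigma)\preceq\sum_\gamma\sep(u_\gamma,v_\gamma)=[g]-\w\Omega\preceq[g].\qedhere
\]
\end{proof}

These derivations are explicit. Empty sets do no harm, so in (ii) we may use $B\cap B'$ for all pairs of values of $f$ and $f'$, without testing for containment. Each derivation is then generated by a constant number of nested loops over the ranges of the functions involved. Its length is polynomial in the sizes of these ranges. Each set in it is defined by comparing values of these functions with the loop indices.

\section{Simulating general circuits}\label{s:sim}

The purpose of this section is to prove the following theorem. We assume that Boolean circuits have fan-in at most two and are listed in topological order, and we count inputs towards their size.

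\begin{theorem}\label{t:main}
Every Boolean circuit of size $s\ge2$ is equivalent to a star circuit of size $2^{O(\log^2 s)}$. The star circuit can be constructed in space $O(\log^2 s)$.
\end{theorem}

\subsection{The encoding}

Let $n=2^m$ with $m\ge1$, and index the $n$ positions of a state by $j\in\{0,1\}^m$. Let $q>3m$ be a prime, let $\F=\F_q$, and take $\Omega=\F^n$. The multilinear extension of $y\in\Omega$ is
\[
 Y(z)=\sum_j y_j\,\chi_j(z),\qquad \chi_j(z)=\prod_{i=1}^m\bigl(j_iz_i+(1-j_i)(1-z_i)\bigr),\qquad z\in\F^m .
\]
It is affine in each $z_i$, and $Y(j)=y_j$. For fixed $z$ we regard $Y(z)$ as a linear function on $\Omega$. The encoding is the bundle
\[
 E=\sum_{z\in\F^m}[Y(z)].
\]
We write $\Enc(y)\in\{0,1\}^{q^{m+1}}$ for the values of its wires at $y$. For Boolean $y$, one copy of $\Enc(y)$ contains one copy of every literal, since $y_j$ is the wire $\{Y(j)=1\}$ and $\neg y_j$ is the wire $\{Y(j)=0\}$.

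\begin{lemma}\label{l:formula}
For every linear form $\lambda$ on $\F^n$ and every $\alpha\in\F$, the condition $\lambda(y)=\alpha$ is computed, for Boolean $y$, by an AND/OR formula with $(2q)^m$ leaves, each a literal or a constant.
\end{lemma}

\begin{proof}
In one variable the condition is a literal or a constant. Otherwise write $\lambda=\lambda'+\lambda''$ according to the two halves of the variables, and recurse on
$\bigvee_{\beta\in\F}\bigl((\lambda'=\beta)\wedge(\lambda''=\alpha-\beta)\bigr)$.
\end{proof}

\subsection{Reading three positions}

Fix three positions $j^1,j^2,j^3$. We want to refine every bundle $[Y(z)]$ so that it also records the entries of $y$ in these positions. To do so we walk from $z$ to each $j^k$, changing one coordinate at a time. For $1\le k\le3$ put
\[
 z^{k,i}=(j^k_1,\dots,j^k_i,z_{i+1},\dots,z_m)\qquad(0\le i\le m),
\]
so that $z^{k,0}=z$ and $z^{k,m}=j^k$. For $1\le i\le m$, the restriction of $Y$ to the line used in the $i$th step of this walk is described by the pair
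\[
 g^{k,i}_z=\Bigl(Y(j^k_1,\dots,j^k_{i-1},0,z_{i+1},\dots,z_m),\ \ Y(j^k_1,\dots,j^k_{i-1},1,z_{i+1},\dots,z_m)\Bigr).
\]
We need three facts about $g=(g_0,g_1)=g^{k,i}_z$.
\begin{itemize}
\item[(a)] It does not depend on $z_i$.
\item[(b)] $Y(z^{k,i-1})=(1-z_i)g_0+z_ig_1$.
\item[(c)] $Y(z^{k,i})$ is one of $g_0,g_1$.
\end{itemize}
Let $P_z\colon\Omega\to\F^{6m+1}$ be the linear map which lists $Y(z)$ and then the $3m$ pairs $g^{k,i}_z$, in lexicographic order of $(k,i)$. By (c), the list includes $y_{j^1},y_{j^2},y_{j^3}$. Put
\[
 W=\sum_{z\in\F^m}[P_z].
\]

\begin{lemma}\label{l:read}
We have $qE\succeq(q-3m)W$. The derivation has $q^{O(m)}$ moves, and every set in it has the form $P_z^{-1}(T)$ for some $z\in\F^m$ and $T\subseteq\F^{6m+1}$.
\end{lemma}

\begin{proof}
Let $P_z^{k,i}$ be the part of the list $P_z$ that precedes $g_z^{k,i}$. It includes $Y(z^{k,i-1})$: this is the first entry if $i=1$, and otherwise (c) applies. By telescoping and Lemma~\ref{l:rules}(ii),
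\begin{equation}\label{e:chain}
 [P_z]-[Y(z)]=\sum_{k,i}I\bigl(g^{k,i}_z\mid P^{k,i}_z\bigr)\preceq\sum_{k,i}I\bigl(g^{k,i}_z\mid Y(z^{k,i-1})\bigr).
\end{equation}
Now fix $k$, $i$, and all coordinates of $z$ except $z_i$. By (a), $g=g^{k,i}_z$ is then a fixed function on $\Omega$. By (b) and parts (iii) and (i) of Lemma~\ref{l:rules},
\[
 q\sum_{z_i\in\F}I\bigl(g\mid Y(z^{k,i-1})\bigr)\preceq q\,[g]\preceq\sum_{z_i\in\F}[P_z].
\]
Summing over the other coordinates of $z$, we get
\begin{equation}\label{e:gain}
 q\sum_{z\in\F^m}I\bigl(g^{k,i}_z\mid Y(z^{k,i-1})\bigr)\preceq W
\end{equation}
for each of the $3m$ pairs $(k,i)$. Multiply~\eqref{e:chain} by $q$, sum over $z$, and apply~\eqref{e:gain}. The result is $q(W-E)\preceq3mW$, which is the required inequality.

We used Lemma~\ref{l:rules} $q^{O(m)}$ times. In each use, all the functions involved have ranges of size $q^{O(m)}$ and are determined by a single $P_z$. This proves the second statement.
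\end{proof}

\subsection{Performing one step}

\begin{theorem}\label{t:step}
There is a number $\kappa=q^{O(m)}$, depending only on $m$ and $q$, with the following property. For every elementary step $\varphi$ on $\{0,1\}^n$ and every $N\ge\kappa$, there is a star circuit of size $Nq^{O(m)}$ which, for all $y\in\{0,1\}^n$, maps $N$ copies of $\Enc(y)$ to
\[
 (q-3m)\Bigl\lfloor\frac{N-\kappa}{q}\Bigr\rfloor
\]
copies of $\Enc(\varphi(y))$. The circuit can be constructed in space $O(m\log q+\log N)$.
\end{theorem}

\begin{proof}
Let $j^1,j^2,j^3$ be the positions of $\varphi$, and let $K$ be the sum of the inputs of the moves in Lemma~\ref{l:read}. The circuit has three parts.

\medskip\noindent
\textbf{Computing the catalysts.} The bundle $K$ has $q^{O(m)}$ wires. Each is a set $P_z^{-1}(T)$, and so an OR of at most $q^{6m+1}$ systems of $6m+1$ linear equations. By Lemma~\ref{l:formula}, for Boolean $y$ all these wires are computed by formulas with $q^{O(m)}$ leaves in total. Let $\kappa$ be a fixed power of $q^m$ that bounds this total for every $\varphi$. Set aside $\kappa$ copies of $\Enc(y)$, let each leaf take its literal from a different copy, and compute $K$.

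\medskip\noindent
\textbf{Reading.} Put $t=\lfloor(N-\kappa)/q\rfloor$. Lemmas~\ref{l:catalyst} and~\ref{l:read} turn $K$, together with $tq$ of the remaining copies of $E$, into $K$ and $t(q-3m)$ copies of $W$.

\medskip\noindent
\textbf{Writing.} Let $y'=\varphi(y)$. The multilinear extension of $y'$ is
\[
 Y'(z)=Y(z)+(y'_{j^1}-y_{j^1})\,\chi_{j^1}(z),
\]
and $y'_{j^1}$ is a function of $y_{j^1},y_{j^2},y_{j^3}$. So for Boolean $y$ the value $P_z(y)$ determines $Y'(z)$. In each copy of $[P_z]$, and for each $\beta\in\F$, take the OR of the wires whose value of $P_z$ gives $Y'(z)=\beta$. Wires whose value has a non-Boolean entry in one of the three positions carry~0 and are left unread. No wire is read twice, and each copy of $W$ yields one copy of $\Enc(y')$.

\medskip
The size bound is immediate. It remains to check the space bound. Represent the set $P_z^{-1}(T)$ by $z$ and the characteristic vector of $T$. By the remark after Lemma~\ref{l:rules}, the moves can be listed in this form in space $O(m\log q)$. The formulas and the ORs have a regular structure and can also be printed in this space.

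The only further task is the relabeling in Lemma~\ref{l:catalyst}, which needs a bijection between two lists that contain the same nonempty sets with the same multiplicities. We match the $i$th occurrence of a set in one list with its $i$th occurrence in the other. For this we must test two sets for equality, emptiness being a special case. We have $P_z^{-1}(T)=P_{z'}^{-1}(T')$ if and only if
\[
 \alpha\in T\iff\alpha'\in T'
\]
for every $(\alpha,\alpha')$ in the image of the linear map $(P_z,P_{z'})\colon\F^n\to\F^{12m+2}$. A vector lies in this image if and only if it is orthogonal to every $c\in\F^{12m+2}$ that is orthogonal to the images of the $n$ unit vectors. Each coordinate of the image of a unit vector is a value of some $\chi_j$. So we can enumerate $(\alpha,\alpha')$, $c$ and $j$ in space $O(m\log q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Let $m=\lceil\log s\rceil$, and find by trial division a prime $q$ with $6ms\le q\le12ms$. Give each node of the Boolean circuit its own position in $\{0,1\}^m$. Let $y^0$ hold the input bits in their positions, and zeros elsewhere. Evaluating the gates in order takes $s'\le s$ elementary steps, which lead through states $y^1,\dots,y^{s'}$. With $\kappa$ as in Theorem~\ref{t:step}, put
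\[
 N_t=(4s-3t)(\kappa+q)\qquad(0\le t\le s).
\]
All these numbers exceed $\kappa$.

First compute $N_0$ copies of $\Enc(y^0)$ from copies of the input literals, using Lemma~\ref{l:formula}. Given $N_t$ copies of $\Enc(y^t)$, apply Theorem~\ref{t:step}. Since $3m/q\le1/(2s)$ and $N_t\le4s(\kappa+q)$, the number of copies of $\Enc(y^{t+1})$ that we obtain is at least
\[
 \Bigl(1-\frac1{2s}\Bigr)(N_t-\kappa-q)\ \ge\ N_t-(\kappa+q)-\frac{N_t}{2s}\ \ge\ N_t-3(\kappa+q)=N_{t+1}.
\]
Keep $N_{t+1}$ of them and continue. At the end, the output bit is one of the wires of $\Enc(y^{s'})$.

The total size is $sN_0q^{O(m)}=2^{O(\log^2 s)}$. Each stage depends only on $m$, $q$, $N_t$ and one gate of the Boolean circuit. So the stages can be printed one after another in space $O(m\log q+\log N_0)=O(\log^2 s)$. \qed

\subsection{Consequences}

\begin{corollary}\label{c:complete}
$\SCV$ is $\P$-complete under reductions computable in space $O(\log^2 n)$. It belongs to $\polyL$ if and only if $\P\subseteq\polyL$. In particular, $\SCV\notin\NC$ unless $\EXP=\PSPACE$.
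\end{corollary}

\begin{proof}
Clearly $\SCV\in\P$. Every problem in $\P$ is log-space reducible to the circuit value problem~\cite{Lad75}. Apply Theorem~\ref{t:main} to the resulting circuit, and replace each annotated literal by its value. The remaining statements follow from the facts about $\polyL$ in Section~\ref{s:prelim}.
\end{proof}

In the \emph{succinct} version of $\SCV$, the numbers of sources and gates are given in binary, and the star circuit is described by a Boolean circuit. Given the index of a source, this circuit returns its value. Given the index of a gate input, it returns the index of the wire read there.

\begin{corollary}\label{c:succinct}
Succinct $\SCV$ is $\EXP$-complete under polynomial-time reductions.
\end{corollary}

\begin{proof}
Membership is clear. Let $L\in\EXP$. On input $x$, the tableau circuit of a machine for $L$ has exponential size and can be printed in polynomial space. By Theorem~\ref{t:main}, the same is true of a star circuit $D_x$ with constant sources whose output tells whether $x\in L$. A succinct description must answer its queries in polynomial time, not just polynomial space, so we feed $D_x$ to a universal circuit.

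Pad $D_x$ to have exactly $M$ sources and $M$ gates, where $M=2^{p(|x|)}$ for a polynomial $p$. Unconnected inputs of padding gates count as~0. We may assume that the gates are in topological order and that the output is the first output of the last gate. We use the conditional comparator from the universal circuit of~\cite{CFL14}. It consists of four comparators which, given $b,\neg b,u,v$, output $(u,v)$ if $b=0$ and $(u\vee v,\,u\wedge v)$ if $b=1$.

The universal circuit keeps a line for each wire of $D_x$. To simulate a gate $g$, it starts three new lines with value~0. For each $k\in\{1,2,3\}$ and the line of each earlier wire $w$, it applies a conditional comparator that sends the OR to the $k$th new line. The control bit says whether $w$ is read by input $k$ of $g$. It then applies $S$ to the three new lines. Since no wire of $D_x$ is read twice, each line still holds its value when that value is needed.

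The control bits, their negations and the source values are $\PSPACE$ predicates of $x$ and the indices. Quantified Boolean formulas are $\PSPACE$-complete~\cite{SM73}. So each of these bits is the value of a complete binary tree of alternating ANDs and ORs, of a fixed polynomial depth, whose leaves are constants computable in polynomial time from $x$, the indices and the address of the leaf. Use a fresh tree for every such bit. The wiring of the resulting star circuit is regular, and its source values are computable in polynomial time. Hence a succinct description of it can be computed from $x$ in polynomial time.
\end{proof}

\section{A lower bound for comparators}\label{s:comp}

Take $q=\Theta(n)$ and $N$ large in Theorem~\ref{t:step}. Then the encoding has length $2^{O(\log^2 n)}$, and a step loses an $O((\log n)/n)$ fraction of the copies. We show here that comparators cannot come close to this, whichever encoding they use. Comparator circuits in this section may contain negation gates and constants, and may have any size.

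\begin{theorem}\label{t:comp}
Let $H\colon\{0,1\}^n\to\{0,1\}^\ell$ be injective, where $2^n\ge2^{11}\ell$, and let $0\le\varepsilon\le1$. Suppose that for every elementary step $\varphi$ there are $N\ge1$ and a comparator circuit which, for all $y$, maps $N$ copies of $H(y)$ to at least $(1-\varepsilon)N$ copies of $H(\varphi(y))$. Then $\varepsilon=\Omega(1/\log^4\ell)$.
\end{theorem}

The idea is to build a quantity that comparators cannot increase and that is noticeably smaller on the wires of $H$ than on their images under a random affine map. Such a map takes only $O(\log^2\ell)$ steps, so some step must have a noticeable loss.

\begin{proof}
Let $d\le n$ be least with $2^d\ge2^{11}\ell$, and let $U=\{0,1\}^d\times\{0\}^{n-d}$. Let $f_1,\dots,f_\ell\subseteq U$ be the coordinates of $H$ restricted to $U$, complemented where necessary so that $|f_i|\le|U|/2$. Since $H$ is injective, some $f_i$ is nonempty. Write $\bar f=U\setminus f$.

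\medskip\noindent
\textbf{Measures.} Call $\mu\colon2^U\to\mathbb{R}_{\ge0}$ a \emph{measure} if $\mu(\emptyset)=0$, $\mu(f)=\mu(\bar f)$, and
\[
 \mu(f\cap f')+\mu(f\cup f')\le\mu(f)+\mu(f')
\]
for all $f,f'$. A comparator circuit cannot increase the total measure of its wires. So if a step $\varphi$ permutes $U$, then $(1-\varepsilon)\sum_i\mu(\varphi^{-1}f_i)\le\sum_i\mu(f_i)$ for every measure $\mu$. Composing a measure with a permutation of $U$ gives another measure, so this inequality can be iterated.

By Gaussian elimination, every invertible affine map $G$ of $U\cong\F_2^d$ is a composition of at most $T=O(d^2)$ steps of the forms $y_a\leftarrow y_a\oplus y_b$ (with $a\ne b$) and $y_a\leftarrow\neg y_a$. Therefore
\begin{equation}\label{e:iterate}
 (1-\varepsilon)^T\sum_i\mu(G^{-1}f_i)\le\sum_i\mu(f_i).
\end{equation}

\medskip\noindent
\textbf{Choosing a scale.} For each power of two $r\ge1$, let $C_r=\{i:r\le|f_i|<2r\}$. Fix the $r$ that maximizes $|C_r|\sqrt r$, and write $C=C_r$. Then $C\ne\emptyset$ and $|C_{r'}|\le|C|\sqrt{r/r'}$ for all $r'$. Summing two geometric series gives
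\begin{equation}\label{e:scale}
 \sum_i\min\bigl(1,|f_i|/r\bigr)\le|C|\sum_{r'}\sqrt{r/r'}\,\min(1,2r'/r)\le9|C|.
\end{equation}

\medskip\noindent
\textbf{A random measure.} Put $k=\lceil4\ln(16\ell)\rceil$, $h=8k+1$ and $\rho=\min(1,k/r)$. Let $V\subseteq U$ contain each point independently with probability $\rho$. Call a set $f$ \emph{marked} if $1\le|f\cap V|\le8k$ and $f\cap V=f_i\cap V$ for some $i\in C$. Define
\[
 \psi(t)=h^2-\max(h-t,0)^2,\qquad \nu(f)=\psi(|f\cap V|)-\mathbf 1[f\text{ is marked}].
\]
The function $\psi$ is nondecreasing and concave, and $\nu(\emptyset)=0$. We claim that $\nu$ is monotone and submodular. Points outside $V$ have no effect, so consider distinct $a,b\in V\setminus f$, and let $t=|f\cap V|$. If $t+1>8k$, then neither $f\cup\{a\}$ nor $f\cup\{b\}$ is marked. Otherwise $t+2\le h$, so that $\psi(t+1)-\psi(t)\ge1$ and $2\psi(t+1)-\psi(t)-\psi(t+2)=2$. In both cases
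\[
 \nu(f\cup\{a\})\ge\nu(f)\qquad\text{and}\qquad \nu(f\cup\{a\})+\nu(f\cup\{b\})\ge\nu(f)+\nu(f\cup\{a,b\}),
\]
which proves the claim. It follows that
\[
 \mu(f)=\nu(f)+\nu(\bar f)-\nu(U)
\]
is a measure, and that $\mu(f)\le\nu(f)\le\psi(|f\cap V|)$. Since $\psi(t)\le\min(h^2,2ht)$ and $2h\rho\le h^2/r$, inequality~\eqref{e:scale} gives
\begin{equation}\label{e:A}
 A:=\Ex\sum_i\mu(f_i)\le9h^2|C|.
\end{equation}

\medskip\noindent
\textbf{Counting marked sets.} If $i\in C$, then $|f_i\cap V|$ has mean at most $2k$, and it is zero with probability at most $e^{-k}$. By Markov's inequality, $f_i$ is marked with probability at least $3/4-e^{-k}\ge1/2$.

Now let $G$ be a uniformly random invertible affine map, independent of $V$. We claim that for every $f\subseteq U$ and $i\in C$,
\begin{equation}\label{e:false}
 \Pr\bigl[(G^{-1}f)\cap V=f_i\cap V\bigr]\le\frac{80}{|U|}+e^{-k/4}.
\end{equation}
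Write $a=|f_i|\ge r$. If $G^{-1}f$ and $f_i$ differ in at least $a/4$ points, then $V$ misses all of them with probability at most $e^{-k/4}$; this probability is zero when $\rho=1$. If they differ in fewer points, then $|f|\le5a/4$ and the random variable $Z=|G^{-1}f\cap f_i|$ exceeds $3a/4$. The map $G$ sends any two distinct points to a uniformly random pair of distinct points. Hence, when $|f|\le5a/4$,
\[
 \operatorname{Var}Z\le\Ex Z=\frac{a|f|}{|U|}\le\frac{5a^2}{4|U|}\le\frac{5a}8 .
\]
By Chebyshev's inequality, $\Pr[Z>3a/4]\le64\operatorname{Var}Z/a^2\le80/|U|$. This proves~\eqref{e:false}.

So the expected number of marked sets among the $2\ell$ sets $G^{-1}f_i$ and $G^{-1}\bar f_i$ is at most
\[
 2\ell|C|\Bigl(\frac{80}{|U|}+e^{-k/4}\Bigr)\le\frac{|C|}4 .
\]
The expectation of $\psi(|f\cap V|)$ depends only on $|f|$, which $G$ preserves. Only the marks therefore contribute to the expected change in total measure, and
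\[
 \Ex\sum_i\mu(G^{-1}f_i)\ge A+\frac{|C|}2-\frac{|C|}4=A+\frac{|C|}4 .
\]
Taking expectations in~\eqref{e:iterate} and using~\eqref{e:A}, we obtain
\[
 T\varepsilon\ge1-(1-\varepsilon)^T\ge\frac{|C|/4}{A+|C|/4}\ge\frac1{36h^2+1}.
\]
Both $T$ and $h^2$ are $O(\log^2\ell)$, and the theorem follows.
\end{proof}

\section{Conclusion}\label{s:concl}

Forbidding a circuit to copy its intermediate values costs at most a quasi-polynomial increase in size, provided that the star gate is available. We do not know whether the increase can be made polynomial. That would give $\APC=\P$ and refute the conjecture of Mayr and Subramanian for this class. Our exponent comes from the $q^m$ evaluation points of the encoding. Codes of polynomial length with comparable distance exist, Reed--Solomon codes for example, but we have no analogue of Lemma~\ref{l:read} for them.

The case of comparators is still open, and with it the parallel complexity of stable marriage. Theorem~\ref{t:comp} rules out only those simulations that repeatedly update a fixed encoding, using nothing but copies of that encoding. It would be interesting to know whether the measures in its proof have an algorithmic counterpart.

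Finally, one would like to complete Subramanian's classification. Which 1-Lipschitz gates can simulate general circuits in quasi-polynomial size? Our proof needs little beyond Lemma~\ref{l:split}, so a natural first step is to determine which gates satisfy an approximate form of that lemma.

\end{document}
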